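\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal K}
\newcommand{\Heat}{\mathcal H}
\newcommand{\Sol}{\mathcal S}
\newcommand{\Aff}{\mathcal A}
\newcommand{\Nb}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dK}{d_{\mathcal K}}
\newcommand{\md}{\operatorname{m.d.}}

\begin{document}

\title[The Kolmogorov obstacle problem via the heat equation]
{Regular free boundaries for the Kolmogorov\\ obstacle problem via the
heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

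\begin{abstract}
We give a short proof of a theorem of Nystr\"om on nonnegative solutions of
\[
 \K u=\chi_{\{u>0\}},\qquad \K=\Delta_x+x\cdot\nabla_y-\partial_t .
\]
It states that, near a point where the contact set is thick, the free
boundary is a non-characteristic \(C_{\K}^{1,\beta}\) hypersurface. The
theorem was known for some small \(\beta>0\), and we obtain every
\(\beta\in(0,1)\).

The proof starts from two results of Bowman: \(u\) is Lipschitz continuous,
and it has a half-space blow-up at the given point. Beyond these it needs
only the maximum principle and odd reflection for the heat equation. No
boundary Harnack inequality or monotonicity cone is used, and the obstacle
equation is never differentiated.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:introduction}

The Kolmogorov operator
\[
 \K=\Delta_x+Y,\qquad Y=x\cdot\nabla_y-\partial_t,\qquad
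 Z=(x,y,t)\in\R^m\times\R^m\times\R,
\]
is hypoelliptic, although it contains second derivatives in \(x\) only. It
commutes with the left translations of the group law
\begin{equation}
\label{eq:group}
 (\widetilde x,\widetilde y,\widetilde t)\circ(x,y,t)
 =(\widetilde x+x,\ \widetilde y+y-t\widetilde x,\ \widetilde t+t),
\end{equation}
and it has degree two under the dilations \(\delta_rZ=(rx,r^3y,r^2t)\). Let
\[
 Q_r=B_r\times B_{r^3}\times(-r^2,0],\qquad Q_r(P)=P\circ Q_r,
\]
and let \(Q_r^\circ\) be the interior of \(Q_r\). Our subject is the
obstacle problem
\begin{equation}
\label{eq:obstacle}
 \K u=\chi_{\{u>0\}}\quad\text{in }Q_1 .
\end{equation}
By a solution we mean the continuous representative of a bounded,
nonnegative distributional solution. Its positivity set is
\(\Omega_u=\{u>0\}\), and its free boundary is
\(\Gamma_u=Q_1^\circ\cap\partial\Omega_u\). The rescalings
\[
 u_{P,r}(Z)=r^{-2}u(P\circ\delta_rZ)
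\]
solve the same equation. A blow-up at \(P\in\Gamma_u\) is a locally uniform
limit of \(u_{P,r_j}\) on \(\{t\leq0\}\), where \(r_j\downarrow0\).

The problem comes from the pricing of American Asian options. Existence of
solutions was proved in \cite{DFPP}, and local bounds for \(D_x^2u\) and
\(Yu\) in \cite{FNPP}. The study of \(\Gamma_u\) began with Bowman
\cite{Bowman}. He proved that \(\nabla_yu\) is locally bounded, and deduced
that the blow-ups are those of the parabolic obstacle problem, which were
classified in \cite{CPS}. Under a thickness condition he showed that the
blow-up is a half-space solution \(\frac12(x\cdot e)_+^2\), and that
\(\Gamma_u\) is an intrinsically differentiable graph. Nystr\"om
\cite{Nystrom} improved differentiability to \(C_{\K}^{1,\beta}\) regularity
by means of his boundary Harnack inequality \cite{NystromBHI}. For \(m=1\),
Jeon, Kim, and Oh \cite{JKO} have since proved Euclidean \(C^{1,\gamma}\)
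regularity under the hypothesis \(|u_y|+|u_t|\leq Cu_x\), also by a boundary
comparison argument.

\subsection{Main result}

We give an elementary proof of \cite[Theorem~1.1]{Nystrom}, in the following
form. The quasi-distance \(\dK\), the boxes \(Q_{M,r}(P)\), and the class
\(C_{\K}^{1,\beta}\) are defined in Section~\ref{sec:geometry}. The
thickness \(\delta_r(u,P)\) and Bowman's modulus \(\sigma\) are recalled in
Section~\ref{subsec:bowman}.

\begin{theorem}
\label{thm:main}
Let \(u\) be a solution of \eqref{eq:obstacle} and
\(P_0\in\Gamma_u\cap Q_{1/2}^\circ\). Suppose that
\begin{equation}
\label{eq:thick}
 Q_{2r_0}(P_0)\Subset Q_1^\circ
 \quad\text{and}\quad
 \delta_{r_0}(u,P_0)\geq\sigma(r_0)>0
 \quad\text{for some }r_0>0 .
\end{equation}
Fix any \(\beta\in(0,1)\) and \(M\geq1\). After one orthogonal
transformation, applied to both \(x\) and \(y\), there are \(r_*>0\) and
\(C<\infty\) such that \(S=\Gamma_u\cap Q_{M,r_*}(P_0)\) has the following
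properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For each \(P\in S\) there is a unique \(\nu(P)\in\mathbb S^{m-1}\)
such that \(u_{P,r}\to\frac12(x\cdot\nu(P))_+^2\) as \(r\downarrow0\),
locally uniformly on \(\{t\leq0\}\). It satisfies
\(\nu(P)\cdot\nu(P_0)\geq1/2\).
\item For all \(P,\widetilde P\in S\),
\begin{align}
 |\nu(P)-\nu(\widetilde P)|&\leq C\,\dK(P,\widetilde P)^{\beta},
 \label{eq:normal}\\
 |\nu(P)\cdot(x_{\widetilde P}-x_P)|&\leq C\,\dK(P,\widetilde P)^{1+\beta}.
 \label{eq:flat}
\end{align}
\item \(S\) is a non-characteristic \(C_{\K}^{1,\beta}\) hypersurface
\(\{x_m=\psi(x',y,t)\}\), and \(\Omega_u=\{x_m>\psi(x',y,t)\}\) in
\(Q_{M,r_*}(P_0)\).
\end{enumerate}
\end{theorem}

The proof in \cite{Nystrom} gives an unspecified exponent \(\beta<1/2\),
whereas here \(\beta<1\) is arbitrary. Our \(r_*\) and \(C\) depend only on
\(m\), \(\beta\), \(M\), \(\|u\|_{\mathrm L^\infty(Q_1)}\), the distance
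from \(P_0\) to \(\partial Q_1\), and one radius \(r_1\) at which \(u\) is
close to a half-space solution, see \eqref{eq:start}. Uniformity over
families of solutions is treated in Section~\ref{sec:remarks}.

\subsection{Discussion of the proof}

In \cite{Nystrom} the normal is recovered from the quotients
\(u_{x_j}/u_{x_m}\). This route needs a graph and a monotonicity cone at the
outset. It then needs a boundary Harnack inequality for \(\K\) above the
graph, a correction for the commutators \([\K,\partial_{x_j}]\), and a
separate decay estimate for \(Yu\). We use none of these, and instead
approximate \(u\) itself.

Let \(\Heat=\Delta_x-\partial_t\). As Bowman observed, the bound on
\(\nabla_yu\) gives \(\Heat u_{P,r}=\chi_{\{u_{P,r}>0\}}+O(r)\). Here \(y\)
is only a parameter, so we set \(y=0\) and call the resulting function
\(v(x,t)\). Suppose that \(v\) is within \(\eps\) of
\(U=\frac12(x\cdot e+b)_+^2\). Outside a strip of width \(O(\sqrt\eps)\),
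the difference \(v-U\) vanishes on one side and is almost caloric on the
other. Inside the strip, \(|v-U|\) is still almost subcaloric, and this
forces it to be \(O(\eps^{3/2}+r)\) there. Up to an error of that size,
\(v-U\) is therefore a caloric function vanishing on a hyperplane. The
second-order Taylor polynomial of such a function can be absorbed by
changing \(e\) and \(b\). Iterating, we obtain
\begin{equation}
\label{eq:expansion-intro}
 u(P\circ Z)=\tfrac12(x\cdot\nu(P))_+^2+O(\|Z\|^{2+\beta}),\qquad t\leq0,
\end{equation}
at every \(P\in\Gamma_u\) near \(P_0\). One comparison of the expansions at
two points gives both \eqref{eq:normal} and \eqref{eq:flat}, in all
variables at once. The graph property is then a consequence.

Expansions like \eqref{eq:expansion-intro}, under a pointwise condition on
the right-hand side, are due to Monneau \cite{Monneau} for the Laplacian and
to Lindgren and Monneau \cite{LM} for the heat operator. The latter paper,
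which argues by contradiction through blow-ups and Liouville theorems, is
the closest precedent for Section~\ref{sec:improvement}. We do not rely on
it, and prove the estimate we need directly. Improvement of flatness by
linearization about a one-dimensional solution is a well-known scheme, see
De Silva \cite{DeSilva} for the one-phase problem and Andersson
\cite{Andersson} for an obstacle problem. The non-degeneracy barrier goes
back to Caffarelli \cite{Caffarelli}, and the subsolution property of
\(|v-U|\) is a form of Kato's inequality. Replacement by a solution of the
homogeneous equation, at the cost of an \(O(r)\) error, also occurs in
\cite{Nystrom}, where it is applied to derivatives of \(u\).

\subsection{Organization of the paper}

Sections~\ref{sec:geometry} and~\ref{sec:inputs} contain the definitions and
the quoted results. The passage to the heat operator is made in
Section~\ref{sec:slices}. We prove \eqref{eq:expansion-intro} in
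Section~\ref{sec:improvement} and deduce Theorem~\ref{thm:main} in
Section~\ref{sec:proof}. Section~\ref{sec:remarks} records some complements.

\section{Kolmogorov geometry and intrinsic graphs}
\label{sec:geometry}

We write \(P=(x_P,y_P,t_P)\) and \(x=(x',x_m)\). By \eqref{eq:group},
\begin{equation}
\label{eq:difference}
 P^{-1}\circ\widetilde P
 =\bigl(x_{\widetilde P}-x_P,\
 y_{\widetilde P}-y_P+(t_{\widetilde P}-t_P)x_P,\
 t_{\widetilde P}-t_P\bigr).
\end{equation}
Set
\[
 \|Z\|=|x|+|y|^{1/3}+|t|^{1/2},\qquad
 \dK(P,\widetilde P)
 =\max\bigl\{\|P^{-1}\circ\widetilde P\|,\|\widetilde P^{-1}\circ P\|\bigr\}.
\]
Young's inequality gives \(\|Z^{-1}\|\leq2\|Z\|\) and
\(\|Z\circ W\|\leq2(\|Z\|+\|W\|)\). As in \cite{Nystrom}, let
\(Q_{M,r}(P)=P\circ Q_{M,r}\), where
\[
 Q_{M,r}=\{|x'|_\infty<r,\ |x_m|<c_Mr,\ |y|_\infty<c_Mr^3,\ |t|<2r^2\}.
\]
The value of the constant \(c_M=c(m,M)\geq1\) will not matter. These boxes
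extend both forward and backward in time, and have \(\dK\)-diameter at most
\(C(m,M)r\).

Left translations map lines parallel to the \(x_m\)-axis to lines of the
same kind, and hence preserve graphs in that direction. For \(R\in O(m)\),
the map \((x,y,t)\mapsto(Rx,Ry,t)\) preserves \(\K\), \(Q_r\), \(\dK\), and
the group law.

\begin{definition}
\label{def:C1beta}
Let \(S=\{x_m=\psi(x',y,t)\}\) be a graph over an open set. We call \(S\) a
non-characteristic \(C_{\K}^{1,\beta}\) hypersurface if there are constants
\(M,C\) and vectors \(a_P\in\R^{m-1}\), \(P\in S\), with the following
property. If \(P,\widetilde P\in S\), \((x,y,t)=P^{-1}\circ\widetilde P\),
and \(\varrho=|x'|+|y|^{1/3}+|t|^{1/2}\), then
\begin{equation}
\label{eq:C1beta}
 |x_m|\leq M\varrho,\qquad
 |x_m-a_P\cdot x'|\leq C\varrho^{1+\beta},\qquad
 |a_P-a_{\widetilde P}|\leq C\,\dK(P,\widetilde P)^\beta .
\end{equation}
\end{definition}

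The first inequality is the intrinsic Lipschitz condition, and it makes
\(\psi\) continuous. Together the three inequalities give the conditions of
\cite[Definitions~2.1 and~2.2]{Nystrom}, with constants that are uniform on
\(S\).

\section{Preliminaries on the obstacle problem and the heat equation}
\label{sec:inputs}

\subsection{Lipschitz continuity and the half-space blow-up}
\label{subsec:bowman}

For \(E\subset\R^m\), let \(\md(E)\) be the infimum of the widths of the
slabs containing \(E\). The thickness of the contact set is
\[
 \delta_r(u,P)=\sup_{|y-y_P-r^2x_P|<r^3}
 r^{-1}\md\bigl(\{x\in B_r(x_P):u(x,y,t_P-r^2)=0\}\bigr).
\]
The next theorem is all that the proof of Theorem~\ref{thm:main} takes from
the theory of obstacle problems. Both parts are also among the inputs of
\cite{Nystrom}.

\begin{theorem}[Bowman]
\label{thm:bowman}
There is a universal modulus of continuity \(\sigma\) such that every
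solution \(u\) of \eqref{eq:obstacle} has the following properties.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item On each compact subset of \(Q_1^\circ\), the function \(u\) is
Lipschitz continuous in the Euclidean sense and \(D_x^2u\) is bounded. The
bounds depend only on \(m\), \(\|u\|_{\mathrm L^\infty(Q_1)}\), and the
distance from the set to \(\partial Q_1\).
\item If \(P_0\in\Gamma_u\cap Q_{1/2}^\circ\) satisfies \eqref{eq:thick},
then \(\frac12(x\cdot e)_+^2\) is a blow-up of \(u\) at \(P_0\) for some
\(e\in\mathbb S^{m-1}\).
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem~1.1]{Bowman}, translated and rescaled. Part (b) is
contained in \cite[Lemma~6.6 and Proposition~6.11]{Bowman}. Our \(x\) and
\(y\) are called \(v\) and \(-x\) in that paper.

From now on \(u\) and \(P_0\) are fixed. We let \(\Nb\) be the open
Euclidean ball with center \(P_0\) and radius
\(\frac12\operatorname{dist}(P_0,\partial Q_1)\), and we let \(L\geq1\) be a
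Lipschitz constant for \(u\) in \(\Nb\).

\subsection{Caloric replacement}

In \(\R^m\times\R\) we use the cylinders
\[
 D_r=B_r\times(-r^2,0],\qquad D_r^+=D_r\cap\{x_m>0\},\qquad
 D_r(x_0,t_0)=(x_0,t_0)+D_r .
\]
Inequalities involving \(\Heat=\Delta_x-\partial_t\) are understood in the
sense of distributions, in the interior of the indicated set. The facts
about the heat equation used below are classical, see for instance
\cite{Lieberman}.

Let \(D\) be one of these cylinders, with \(r\leq1\), and let
\(\partial_pD\) be its parabolic boundary. For \(g\in C(\overline D)\) and
\(\eta\geq0\),
\begin{equation}
\label{eq:MP}
 g\leq0\ \text{ on }\partial_pD,\quad
 \Heat g\geq-\eta\ \text{ in }D\cap\{g>0\}
 \quad\Longrightarrow\quad g\leq\eta\ \text{ in }D .
\end{equation}
This is the weak maximum principle for \(g-\eta(t-t_1)\) on its positivity
set, where \(t_1\) is the initial time of \(D\). The \emph{caloric
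replacement} of \(g\) in \(D\) is the function \(h\in C(\overline D)\) with
\(\Heat h=0\) in \(D\) and \(h=g\) on \(\partial_pD\).

\begin{lemma}
\label{lem:reflection}
Let \(R\in\{\frac12,\frac14\}\). Suppose that \(g\in C(\overline{D_R^+})\)
vanishes on \(\{x_m=0\}\) and that \(|g|\leq\eps\). Let \(h\) be its caloric
replacement in \(D_R^+\). Then there are \(a\in\R\) and \(p\in\R^{m-1}\)
such that \(|a|+|p|\leq C\eps\) and
\[
 |h-x_m(a+p\cdot x')|\leq C\eps\,x_m\bigl(|x|^2+|t|\bigr)
 \qquad\text{in }D_{R/2}^+,
\]
where \(C=C(m)\). In particular, \(|h|\leq C\eps x_m\) in \(D_{R/2}^+\).
\end{lemma}

\begin{proof}
The odd extension of \(h\) in \(x_m\) is caloric in \(D_R\) and bounded by
\(\eps\). Its derivatives of order at most three are therefore \(O(\eps)\)
in \(D_{R/2}\). Hence
\[
 h(x,t)/x_m=\int_0^1(\partial_{x_m}h)(x',\tau x_m,t)\,\mathrm d\tau
\]
is even in \(x_m\), and its derivatives of order at most two are
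\(O(\eps)\). Taylor's formula for this function at the origin gives the
claim.
\end{proof}

\section{Parabolic slices and non-degeneracy}
\label{sec:slices}

\begin{definition}
For \(0\leq\eta\leq1/2\), let \(\Sol(\eta)\) be the set of nonnegative
\(v\in C(\overline{D_1})\) such that
\begin{equation}
\label{eq:class}
 \Heat v\leq1+\eta\quad\text{in }D_1,\qquad
 \Heat v\geq1-\eta\quad\text{in }D_1\cap\{v>0\}.
\end{equation}
We write \(v\in\Sol_0(\eta)\) if, in addition, \(v(0,0)=0\) and \(v\) does
not vanish identically in any \(D_\rho\), \(0<\rho\leq1\).
\end{definition}

\begin{lemma}
\label{lem:nondegeneracy}
Let \(v\in\Sol(\eta)\) and \(D_\rho(x_0,t_0)\subset D_1\). If
\(v\leq\rho^2/(4m+2)\) in \(D_\rho(x_0,t_0)\), then \(v(x_0,t_0)=0\).
\end{lemma}

\begin{proof}
The function \(q=(|x-x_0|^2+t_0-t)/(4m+2)\) is nonnegative in
\(D_\rho(x_0,t_0)\), dominates \(v\) on the parabolic boundary, and
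satisfies \(\Heat q=1/2\). Thus \(\Heat(v-q)\geq0\) where \(v>q\), and
\eqref{eq:MP} gives \(v\leq q\).
\end{proof}

We next show that the slices
\[
 v_{P,r}(x,t)=u_{P,r}(x,0,t)
\]
belong to these classes. This is the only place where equation
\eqref{eq:obstacle} enters our argument.

\begin{lemma}
\label{lem:slice}
If \(Q_r(P)\Subset\Nb\) and \(Lr\leq1/2\), then \(v_{P,r}\in\Sol(Lr)\). If
also \(P\in\Gamma_u\), then \(v_{P,r}\in\Sol_0(Lr)\).
\end{lemma}

\begin{proof}
In \(Q_1\) we have \(|\nabla_yu_{P,r}|\leq Lr\), and hence
\[
 \bigl|\Heat u_{P,r}-\chi_{\{u_{P,r}>0\}}\bigr|
 =|x\cdot\nabla_yu_{P,r}|\leq Lr .
\]
Test this with \(\varphi(x,t)\zeta_j(y)\), where \(\varphi\geq0\) is a test
function and \(\zeta_j\) are standard mollifiers concentrating at \(y=0\).
Since \(u\) is continuous, the first inequality in \eqref{eq:class} follows
as \(j\to\infty\). If \(\varphi\) is supported in \(\{v_{P,r}>0\}\), then
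\(u_{P,r}>0\) on the support of \(\varphi\zeta_j\) for large \(j\), which
gives the second.

If \(P\in\Gamma_u\), then \(v_{P,r}(0,0)=0\) and there are points
\(P_j\to P\) with \(u(P_j)>0\). For large \(j\) the first part applies at
\(P_j\), so \(\sup_{D_\rho}v_{P_j,r}\geq\rho^2/(4m+2)\) by
Lemma~\ref{lem:nondegeneracy}. This bound passes to the uniform limit
\(v_{P,r}\).
\end{proof}

Let \(\Aff\) be the set of affine functions \(\ell\) on \(\R^m\) with
\(|\nabla\ell|=1\). For \(\ell\in\Aff\) put \(U_\ell=\frac12\ell_+^2\), so
that \(\Heat U_\ell=\chi_{\{\ell>0\}}\). Closeness to \(U_\ell\) confines
the free boundary to a strip.

\begin{lemma}
\label{lem:strip}
Suppose that
\begin{equation}
\label{eq:close}
 v\in\Sol_0(\eta),\qquad \ell\in\Aff,\qquad
 \sup_{D_1}|v-U_\ell|\leq\eps,\qquad
 0<s:=\sqrt{(4m+2)\eps}\leq\tfrac1{32}.
\end{equation}
Then, in \(D_{3/4}\), we have \(v>0\) where \(\ell\geq s\) and \(v=0\) where
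\(\ell\leq-s\). Moreover, \(|\ell(0)|\leq s\).
\end{lemma}

\begin{proof}
Where \(\ell\geq s\) we have \(v\geq s^2/2-\eps>0\). If
\((x_0,t_0)\in D_{3/4}\) and \(\ell(x_0)\leq-s\), then \(U_\ell=0\) in
\(D_s(x_0,t_0)\subset D_1\). Thus \(v\leq\eps=s^2/(4m+2)\) there, and
\(v(x_0,t_0)=0\) by Lemma~\ref{lem:nondegeneracy}. The bound on \(\ell(0)\)
now follows from the definition of \(\Sol_0(\eta)\).
\end{proof}

\section{Improvement of flatness and power decay}
\label{sec:improvement}

The following estimate is the main step of the proof.

\begin{proposition}
\label{prop:improvement}
There is \(C_0=C_0(m)\geq1\) such that, if \eqref{eq:close} holds and
\(0<\theta\leq1/16\), then some \(\widetilde\ell\in\Aff\) satisfies
\[
 \sup_{B_1}|\widetilde\ell-\ell|\leq C_0\eps,\qquad
 \sup_{D_\theta}|v-U_{\widetilde\ell}|
 \leq C_0\bigl(\theta^3\eps+\eps^{3/2}+\eta\bigr).
\]
\end{proposition}

\begin{proof}
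Constants in this proof depend only on \(m\). Since \(|\ell(0)|\leq s\), we
can rotate the \(x\)-coordinates and move the origin by at most \(2s\) so
that \(\ell=x_m-s\). The new \(\overline{D_{1/2}}\) lies in the old
\(D_{3/4}\). It suffices to prove the two estimates in the new \(B_2\) and
the new \(D_{\theta+2s}\subset D_{1/8}\), respectively.

Put \(w=v-U_\ell\). By Lemma~\ref{lem:strip} and \eqref{eq:class}, in
\(\overline{D_{1/2}}\) we have
\begin{equation}
\label{eq:w}
 |w|\leq\eps,\qquad w=0\ \text{ where }x_m\leq0,\qquad
 |\Heat w|\leq\eta\ \text{ where }x_m>2s .
\end{equation}

\smallskip
\noindent\emph{Step 1: linear decay at the hyperplane.}
Where \(w>0\) we have \(v>0\), and so
\(\Heat v\geq1-\eta\geq\Heat U_\ell-\eta\). Where \(w<0\) we have
\(U_\ell>0\), and so \(\Heat U_\ell=1\geq\Heat v-\eta\). Therefore
\[
 \Heat|w|\geq-\eta\qquad\text{in }\{w\neq0\}.
\]
Let \(h_0\geq0\) be the caloric replacement of \(|w|\) in \(D_{1/2}^+\).
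Applying \eqref{eq:MP} to \(|w|-h_0\), and Lemma~\ref{lem:reflection} to
\(h_0\), we get
\begin{equation}
\label{eq:linear}
 |w|\leq h_0+\eta\leq C_1\eps x_m+\eta
 \qquad\text{in }\overline{D_{1/4}^+}.
\end{equation}

\smallskip
\noindent\emph{Step 2: caloric approximation.}
Let \(h\) be the caloric replacement of \(w\) in \(D_{1/4}^+\). The
right-hand side of \eqref{eq:linear} is caloric, so it bounds \(|h|\) as
well. Thus
\[
 |w-h|\leq\mu:=4C_1\eps s+2\eta
 \qquad\text{in }D_{1/4}^+\cap\{x_m\leq2s\}.
\]
The functions \(\pm(w-h)-\mu\) can therefore be positive only where
\(x_m>2s\). By \eqref{eq:w} and \eqref{eq:MP},
\begin{equation}
\label{eq:approximation}
 |w-h|\leq\mu+\eta\leq C(\eps^{3/2}+\eta)\qquad\text{in }D_{1/4}^+ .
\end{equation}

\smallskip
\noindent\emph{Step 3: the new half-space solution.}
Let \(\lambda(x)=a+p\cdot x'\), where \(a\) and \(p\) are given by
Lemma~\ref{lem:reflection} for \(h\). Then \(|\lambda|\leq C\eps\) in
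\(B_2\). Put \(E=\theta^3\eps+\eps^{3/2}+\eta\). Since
\(\eps(\theta+2s)^3\leq CE\), that lemma and \eqref{eq:approximation} give
\[
 |v-U_\ell-(x_m)_+\lambda|\leq CE\qquad\text{in }D_{\theta+2s},
\]
the left-hand side being zero where \(x_m\leq0\). Furthermore,
\[
 |(x_m)_+-\ell_+|\leq s,\qquad
 \bigl|\tfrac12(\ell+\lambda)_+^2-U_\ell-\ell_+\lambda\bigr|
 \leq\tfrac12\lambda^2 .
\]
Hence \(|v-\frac12(\ell+\lambda)_+^2|\leq CE\) in \(D_{\theta+2s}\).
Finally, \(|\nabla(\ell+\lambda)|^2=1+|p|^2\). The function
\(\widetilde\ell=(\ell+\lambda)/\sqrt{1+|p|^2}\) thus belongs to \(\Aff\),
and differs from \(\ell+\lambda\) by at most \(C\eps^2\) in \(B_2\). It
satisfies both estimates.
\end{proof}

\begin{proposition}
\label{prop:expansion}
For each \(\beta\in(0,1)\) there are \(\eps_0\in(0,1/2)\) and \(C<\infty\),
depending only on \(m\) and \(\beta\), with the following property. Suppose
that \(P\in\Gamma_u\), \(\ell_0\in\Aff\), and
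\begin{equation}
\label{eq:small}
 Q_r(P)\Subset\Nb,\qquad Lr\leq\eps_0^2,\qquad
 \sup_{D_1}|v_{P,r}-U_{\ell_0}|\leq\eps_0 .
\end{equation}
Then there is \(\nu(P)\in\mathbb S^{m-1}\) such that
\begin{equation}
\label{eq:expansion}
 \bigl|u(P\circ Z)-\tfrac12(x\cdot\nu(P))_+^2\bigr|
 \leq Cr^{-\beta}\|Z\|^{2+\beta},\qquad Z=(x,y,t)\in Q_r .
\end{equation}
\end{proposition}

\begin{proof}
Choose first \(\theta\in(0,1/16]\) and then \(\eps_0>0\) such that
\[
 2C_0\theta^{1-\beta}\leq1,\qquad
 4C_0\sqrt{\eps_0}\leq\theta^{2+\beta},\qquad
 \sqrt{(4m+2)\eps_0}\leq\tfrac1{32}.
\]
Put \(v=v_{P,r}\) and \(\eps_k=\eps_0\theta^{k\beta}\). Starting from
\(\ell_0\), we construct \(\ell_k\in\Aff\) with
\begin{equation}
\label{eq:induction}
 \sup_{D_{\theta^k}}|v-U_{\ell_k}|\leq\theta^{2k}\eps_k,\qquad
 \sup_{B_{\theta^k}}|\ell_{k+1}-\ell_k|\leq C_0\theta^k\eps_k .
\end{equation}
Suppose that the first inequality holds for some \(k\). By
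Lemma~\ref{lem:slice}, the function
\[
 \theta^{-2k}v(\theta^kx,\theta^{2k}t)=v_{P,\theta^kr}(x,t)
\]
belongs to \(\Sol_0(\eta)\) with \(\eta=L\theta^kr\leq\eps_0\eps_k\). It
satisfies \eqref{eq:close} with \(\eps=\eps_k\) and
\(\ell(x)=\theta^{-k}\ell_k(\theta^kx)\). Take \(\widetilde\ell\) from
Proposition~\ref{prop:improvement} and set
\(\ell_{k+1}(x)=\theta^k\widetilde\ell(\theta^{-k}x)\). This gives the
second inequality in \eqref{eq:induction}. It also gives the first one for
\(k+1\), because
\[
 C_0\bigl(\theta^3\eps_k+\eps_k^{3/2}+\eta\bigr)
 \leq C_0\bigl(\theta^3+2\sqrt{\eps_0}\bigr)\eps_k
 \leq\theta^2\eps_{k+1}.
\]

By \eqref{eq:induction},
\[
 |\nabla\ell_{k+1}-\nabla\ell_k|\leq C_0\eps_k,\qquad
 |\ell_{k+1}(0)-\ell_k(0)|\leq C_0\theta^k\eps_k,
\]
and Lemma~\ref{lem:strip} gives \(|\ell_k(0)|\leq\theta^k\to0\). Summing the
geometric series, we find that \(\nabla\ell_k\) converges to a unit vector
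\(\nu=\nu(P)\), and that \(|\ell_k-x\cdot\nu|\leq C\theta^{k(1+\beta)}\) in
\(B_{\theta^k}\). Consequently
\(|v-\frac12(x\cdot\nu)_+^2|\leq C\theta^{k(2+\beta)}\) in \(D_{\theta^k}\)
for every \(k\). After scaling back, this is \eqref{eq:expansion} for
\(y=0\). For general \(Z\in Q_r\) we have \(\|Z\|\leq3r\) and \(Lr\leq1\),
so that
\[
 |u(P\circ Z)-u(P\circ(x,0,t))|\leq L|y|\leq L\|Z\|^3
 \leq3r^{-\beta}\|Z\|^{2+\beta}.\qedhere
\]
\end{proof}

\section{H\"older continuity of the normal and proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(\eps_0\) be as in Proposition~\ref{prop:expansion}, and let
\(\frac12\Nb\) be the ball concentric with \(\Nb\) of half the radius.

\smallskip
\noindent\emph{Step 1: the expansion at nearby points.}
By Theorem~\ref{thm:bowman}(b), there are \(r_1>0\) and
\(e\in\mathbb S^{m-1}\) such that
\begin{equation}
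\label{eq:start}
 Q_{r_1}(P_0)\subset\tfrac12\Nb,\qquad Lr_1\leq\eps_0^2,\qquad
 \sup_{D_1}\bigl|v_{P_0,r_1}-\tfrac12(x\cdot e)_+^2\bigr|\leq\eps_0/2 .
\end{equation}
For \(Z\in Q_1\) we have \(|P\circ Z-P_0\circ Z|\leq2|P-P_0|\). If \(P\) is
close to \(P_0\), it follows that \(Q_{r_1}(P)\Subset\Nb\) and
\[
 \sup_{D_1}|v_{P,r_1}-v_{P_0,r_1}|\leq2Lr_1^{-2}|P-P_0|\leq\eps_0/2 .
\]
Thus \eqref{eq:small}, and hence \eqref{eq:expansion}, holds with \(r=r_1\)
at every \(P\in\Gamma_u\) in a Euclidean ball about \(P_0\). This includes
points with \(t_P>t_{P_0}\).

Transform the coordinates so that \(\nu(P_0)=e_m\), and choose
\(r_*\leq r_1\) so that \(Q_{M,r_*}(P_0)\) lies in that ball. For
\(P\in S\), \eqref{eq:expansion} shows that
\(u_{P,r}\to\frac12(x\cdot\nu(P))_+^2\) locally uniformly on
\(\{t\leq0\}\), and the limit determines \(\nu(P)\). In the rest of the
proof we decrease \(r_*\) finitely many times. The constants \(C\) depend on
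\(m,\beta,M,r_1\), but not on \(r_*\).

\smallskip
\noindent\emph{Step 2: comparison of two expansions.}
Let \(P,\widetilde P\in S\) be distinct, and labeled so that
\(t_{\widetilde P}\leq t_P\). Write
\[
 \nu=\nu(P),\qquad\widetilde\nu=\nu(\widetilde P),\qquad
 d=\dK(P,\widetilde P),\qquad
 (\xi,\zeta,\tau)=P^{-1}\circ\widetilde P .
\]
Then \(\xi=x_{\widetilde P}-x_P\), \(\tau\leq0\), and \(d\leq Cr_*<r_1/2\).
For \(|x|\leq d\), we evaluate the expansions \eqref{eq:expansion} centered
at \(\widetilde P\) and at \(P\) at the same point
\[
 \widetilde P\circ(x,0,0)=P\circ(x+\xi,\zeta,\tau).
\]
This gives
\[
 \bigl|(x\cdot\widetilde\nu)_+^2-((x+\xi)\cdot\nu)_+^2\bigr|
 \leq Cd^{2+\beta},\qquad|x|\leq d .
\]
In the ball \(B=B_{d/4}(d\widetilde\nu/2)\) we have
\(x\cdot\widetilde\nu\geq d/4\). For small \(r_*\), the last inequality
therefore forces \((x+\xi)\cdot\nu>0\) in \(B\). Factoring the difference of
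squares, we obtain
\[
 |x\cdot(\widetilde\nu-\nu)-\xi\cdot\nu|\leq Cd^{1+\beta},\qquad x\in B .
\]
The function inside the absolute value is affine, and \(B\) has radius
\(d/4\). Hence \(|\widetilde\nu-\nu|\leq Cd^\beta\), and then
\(|\xi\cdot\nu|\leq Cd^{1+\beta}\). As \(|\xi|\leq d\), we also get
\(|\xi\cdot\widetilde\nu|\leq Cd^{1+\beta}\). This proves \eqref{eq:normal}
and \eqref{eq:flat} for both orders of the two points. In particular,
\(|\nu(P)-e_m|\leq Cr_*^\beta\leq1/2\) on \(S\) for small \(r_*\). Parts (i)
and (ii) follow.

\smallskip
\noindent\emph{Step 3: the graph.}
Write \(\nu=(\nu',\nu_m)\) and set \(a_P=-\nu'(P)/\nu_m(P)\). Then
\(|a_P|\leq Cr_*^\beta\), and \eqref{eq:normal} gives the third inequality
in \eqref{eq:C1beta}. For \(P,\widetilde P\in S\), let \((x,y,t)\) and
\(\varrho\) be as in Definition~\ref{def:C1beta}. By \eqref{eq:flat},
\begin{equation}
\label{eq:remainder}
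 |x_m-a_P\cdot x'|\leq C(\varrho+|x_m|)^{1+\beta}.
\end{equation}
Thus \(|x_m|\leq Cr_*^\beta(\varrho+|x_m|)\), and so \(|x_m|\leq\varrho\)
for small \(r_*\). This gives the first inequality in \eqref{eq:C1beta} and,
when inserted in \eqref{eq:remainder}, the second. By
\eqref{eq:difference}, it also shows that \(S\) meets each line parallel to
the \(x_m\)-axis at most once.

It remains to show that \(S\) meets every such line crossing the box. We use
the coordinates \(Z\mapsto P_0\circ Z\). For small \(r_*\), estimate
\eqref{eq:flat} at \(P_0\) gives \(|x_m|\leq Cr_*^{1+\beta}<r_*/2\) on
\(S\). The connected sets
\[
 G^\pm=Q_{M,r_*}\cap\{\pm x_m\geq r_*/2\}
\]
therefore miss \(\Gamma_u\). On each of them, \(u\) is either everywhere
positive or identically zero. By \eqref{eq:expansion}, the slice
\(v_{P_0,r_*}\) is within \(Cr_*^\beta\) of \(\frac12(x_m)_+^2\) in \(D_1\).
For small \(r_*\), Lemma~\ref{lem:strip} shows that it is positive at
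\((e_m/2,0)\) and zero at \((-e_m/2,0)\). Hence \(u>0\) in \(G^+\) and
\(u=0\) in \(G^-\).

Every segment crossing the box in the \(x_m\)-direction joins \(G^-\) to
\(G^+\). It therefore meets \(S\), and does so at exactly one point. By
connectedness, \(u\) is positive above this point and zero below it. This
defines \(\psi\) and proves (iii).
\end{proof}

\section{Further remarks}
\label{sec:remarks}

The thickness condition was used only to obtain \eqref{eq:start}. The
conclusions of Theorem~\ref{thm:main} therefore hold near every point of
\(\Gamma_u\) at which some blow-up is a half-space solution.

The expansion \eqref{eq:expansion} extends to positive times. Let
\(P\in S\) and \(P\circ Z\in Q_{M,r_*}(P_0)\), where \(Z=(x,y,t)\). Let
\(\widetilde P=P\circ(\xi,y,t)\) be the point of \(S\) with \(\xi'=x'\).
Then \(P\circ Z=\widetilde P\circ(x-\xi,0,0)\), and
\(\dK(P,\widetilde P)\leq C\|Z\|\) by \eqref{eq:C1beta}. For small \(Z\),
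the expansion at \(\widetilde P\) and estimates \eqref{eq:normal} and
\eqref{eq:flat} give
\[
 u(P\circ Z)
 =\tfrac12\bigl((x-\xi)\cdot\nu(\widetilde P)\bigr)_+^2+O(\|Z\|^{2+\beta})
 =\tfrac12(x\cdot\nu(P))_+^2+O(\|Z\|^{2+\beta}).
\]
Thus \(u_{P,r}\) converges at the rate \(r^\beta\) on every compact subset
of \(\R^{2m+1}\). By interpolation with the bound on \(D_x^2u\), the
gradients \(\nabla_xu_{P,r}\) converge locally uniformly as well.

Finally, we compare the dependence of the constants with that in
\cite{Nystrom}. There they depend on a regular neighborhood, in which
\(\Gamma_u\) is already an intrinsic Lipschitz graph, and on a modulus for
the vanishing of \(Yu\). The neighborhood alone is enough to control our
\(r_1\). Consider a family of pairs \((u,P_0)\), \(P_0\in\Gamma_u\), for
which \(\|u\|_{\mathrm L^\infty(Q_1)}\) and
\(\operatorname{dist}(P_0,\partial Q_1)^{-1}\) are bounded. Suppose that the
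regular neighborhoods have a common size and a common intrinsic Lipschitz
constant. In the graph coordinates there are then fixed \(\rho,N>0\) such
that each \(u(P_0\circ\cdot)\) vanishes on \(Q_\rho\cap V\), where
\[
 V=\bigl\{x_m<-N(|x'|+|y|^{1/3}+|t|^{1/2})\bigr\}.
\]
We claim that \(r_1\) can be chosen bounded below over the family.

By Theorem~\ref{thm:bowman}(a), any sequence of the functions
\(u(P_0\circ\cdot)\) has a subsequence converging uniformly near the origin
to some \(u_\infty\). The derivatives \(D_x^2u_\infty\),
\(\nabla_yu_\infty\), and \(\partial_tu_\infty\) are bounded, so they vanish
almost everywhere on \(\{u_\infty=0\}\). Hence \(u_\infty\) solves the
obstacle problem. By Lemma~\ref{lem:nondegeneracy}, applied as in the proof
of Lemma~\ref{lem:slice}, the origin lies on its free boundary. According to
\cite[Section~5]{Bowman}, blow-ups exist at every free-boundary point, and
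each is a half-space solution or a nonzero polynomial. The blow-ups of
\(u_\infty\) vanish on \(V\cap\{t\leq0\}\), so they are half-space
solutions. The last inequality in \eqref{eq:start} therefore holds for
\(u_\infty\), with \(\eps_0/4\) in place of \(\eps_0/2\), at arbitrarily
small radii. By uniform convergence, \eqref{eq:start} holds with one fixed
radius for all but finitely many members of the subsequence. This proves the
claim, and shows that \(r_*\) and \(C\) are uniform over the family.

\end{document}
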